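# Exponentially Accurate Born–Oppenheimer Dynamics for Coulomb Molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reduce the quantum evolution of a molecule with Coulomb interactions to an effective nuclear evolution, with error $O(\langle t\rangle e^{-c/h})$. Here $h^2$ is the ratio of electronic to nuclear masses. This improves the $O(\langle t\rangle h^\infty)$ estimate of Martinez and Sordoni. The region where the electronic gap is open need be neither bounded nor contractible. If it contains the classically allowed region, the estimate holds for all times without any localization hypothesis. An example shows that the exponential order is optimal.

## 1. Introduction

When the nuclear masses are of order $h^{-2}$, the state of a molecule obeys
$$ih\partial_t\varphi=P\varphi,\qquad P=\boldsymbol\omega+Q(x)+W(x).\tag{1.1}$$
Here $x$ is the nuclear configuration, $\boldsymbol\omega$ the nuclear kinetic energy, $W$ the nuclear repulsion and $Q(x)$ the electronic Hamiltonian. Following Born and Oppenheimer [BoOp], one expects an isolated group of eigenvalues of $Q(x)$ to carry its own dynamics, which involves the nuclei only.

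For wave packets, Hagedorn [Ha] justified this to all orders in $h$. For smooth interactions, the evolution group itself was reduced up to $O(h)$ in [SpTe], and up to $O(h^\infty)$ in [MaSo1, So, PST]. If $Q(x)$ is analytic in $x$, the errors are exponentially small, as in Nenciu's adiabatic theory [Ne]. This was shown by Hagedorn and Joye [HaJo] for wave packets, and in [MaSo1, NeSo] by means of almost invariant subspaces.

These exponential estimates exclude point nuclei, for which $Q(x):H^2\to L^2$ is not even smooth in $x$. For point nuclei, the best result known to us is Theorem 2.1 of Martinez and Sordoni [MaSo2]. It gives an error $O(\langle t\rangle h^\infty)$ as long as the nuclei stay in a bounded contractible set, free of collisions, on which the gap is open. Its proof uses the changes of electronic variables of Hunziker [Hu] and of [KMSW], which freeze the singularities locally in $x$.

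We prove that the error is in fact $O(\langle t\rangle e^{-c/h})$, and we remove the boundedness and contractibility conditions (Theorem 2.1). For molecules, a gap on the classically allowed region suffices for all times, and collisions need not be excluded by hypothesis (Theorem 8.1). External fields, if present, are assumed analytic. Theorem 9.1 shows that the exponential order cannot be improved, and that for merely smooth fields $O(h^\infty)$ cannot be improved either.

Hunziker's transformations are analytic in $x$, but they are local, and analytic partitions of unity do not exist. We therefore use the perturbation series of Bloch and des Cloizeaux [Bl, dC]. Its terms are differential operators which do not depend on the chart, so no patching is needed. We estimate them in each chart by Sjöstrand's resolvent construction [Sj], and truncate at order $\delta/h$. The truncated series can act on states of bounded energy, because these have about $1/h$ controlled derivatives in each chart. That estimate is of Kotake–Narasimhan type [KoNa]. Hunziker's transformation was combined with analytic elliptic regularity by Jecko [Je], for a different purpose.

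*Outline.* Section 2 states the results. Sections 3 and 4 construct and estimate the series, and Section 5 defines the effective Hamiltonian. Sections 6 and 7 prove the general statements. Section 8 treats molecules, and Section 9 optimality. Two appendices contain auxiliary lemmas.

## 2. Assumptions and Main Results

Let $\mathcal H$ be a Hilbert space, and $Q_0\ge1$ a selfadjoint operator on it with domain $\mathcal D$. Let $m\geq 2$ be even, and $\Omega\subset\mathbb R^n$ any open set. For $B\subset\mathbb R^n$ open, let $\mathcal Y(B)$ be the space with norm
$$\|u\|_{\mathcal Y(B)}=\sum_{|\beta|\le m}\|Q_0^{1-|\beta|/m}(hD_x)^\beta u\|_{L^2(B;\mathcal H)}.$$
Throughout, $h$ is small, and $C,c>0$ denote constants independent of $h$.

**(A1)** $\boldsymbol\omega=\sum_{|\alpha|\le m}c_\alpha(x;h)(hD_x)^\alpha$ is scalar and symmetric. The $c_\alpha$ are polynomials in $h$ with coefficients in $C_b^\infty$. The symbol satisfies $\operatorname{Re}\omega(x,\xi;h)\ge\langle\xi\rangle^m/C-C$.

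**(A2)** $W$ is real, and $Q(x)\ge-C$ is selfadjoint with domain $\mathcal D$. The operator $P\ge -C$ is a selfadjoint realization of (1.1) on $L^2(\mathbb R^n;\mathcal H)$. Its domain contains $\mathcal Y_{\rm comp}(\Omega)$, and its elements belong to $\mathcal Y_{\rm loc}(\Omega)$.

**(A3)** The min-max values $\lambda_k(x)$ of $Q(x)$ satisfy, on $\Omega$,
$$\lambda_{L'+L+1}-\lambda_{L'+L}\ge g,\qquad \lambda_{L'+1}-\lambda_{L'}\ge g,$$
for some $L\ge1$, $L'\ge0$, $g>0$. The second condition is void if $L'=0$.

**(A4)** There is $r>0$ such that each $x_0\in\Omega$ has a *chart*. This is an $h$-independent family of unitary operators $U(x)$, $x\in B(x_0,r)\cap\Omega$, preserving $\mathcal D$, with the following properties. All bounds are uniform in $x_0$ and $h$.

- $U^{\pm1}$ are bounded on $\mathcal Y(B)$ for every ball $B$ in their domain of definition. The map $x\mapsto U(x)v$ is smooth for $v$ in a fixed dense subspace of $\mathcal H$.
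- With $Q^U=UQU^{-1}$ and $\omega_\beta$ polynomial in $h$ of bounded degree,
$$UPU^{-1}=\boldsymbol\omega+W+Q^U(x)+h\sum_{|\beta|<m}\omega_\beta(x;h)(hD_x)^\beta .$$
- $c_\alpha$, $W$, $Q^UQ_0^{-1}$ and $\omega_\beta Q_0^{|\beta|/m-1}$ extend, coefficientwise in $h$, to bounded holomorphic functions on the complex ball $|x-x_0|<r$.
- $\|Q_0v\|\le C(\|Q^U(x_0)v\|+\|v\|)$ for $v\in\mathcal D$.

Assumption (A4) is the analytic form of (H4) in [MaSo2]. Coulomb interactions satisfy it (Section 8).

For $x\in\Omega$, let $\Pi_0(x)$ be the spectral projection for $\lambda_{L'+1}(x),\dots,\lambda_{L'+L}(x)$, and put $\Pi_0=0$ elsewhere. Its ranges form a smooth bundle $\mathcal E$ of rank $L$ over $\Omega$. Let $\iota$ be the inclusion of $L^2(\Omega;\mathcal E)$ in $L^2(\mathbb R^n;\mathcal H)$. The *adiabatic Hamiltonian* $A_{\rm ad}$ is the Friedrichs extension of $\iota^*P\iota$ from $C_0^\infty(\Omega;\mathcal E)$. In the frames of Section 3, it is a differential operator with analytic coefficients and symbol
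$$\omega+W+\mathcal M(x)+O(h\langle\xi\rangle^{m-1}),$$
where the matrix $\mathcal M(x)$ has eigenvalues $\lambda_{L'+1}(x),\dots,\lambda_{L'+L}(x)$.

**Theorem 2.1.** *Assume (A1)–(A4). Let $E\in\mathbb R$, and let $\Omega'\subset\Omega$ be open and at positive distance from $\mathbb R^n\setminus\Omega$. There exist $\mathcal W:L^2(\mathbb R^n;\mathcal H)\to L^2(\Omega;\mathcal E)$, a selfadjoint operator $A$, and $C,c>0$ with the following properties.*

- *$\mathcal W\mathcal W^*=1$, so that $\Pi=\mathcal W^*\mathcal W$ is an orthogonal projection.*
- *In operator norm, $\mathcal W=\iota^*+O(h)$, $\Pi=\Pi_0+O(h)$ and $A-A_{\rm ad}=O(h^2)$.*
- *For every normalized $\varphi\in\operatorname{Ran}\mathbf 1(P\le E)$ and every $t\in\mathbb R$,*
$$\|\mathcal We^{-itP/h}\varphi-e^{-itA/h}\mathcal W\varphi\|\le C\langle t\rangle\big(e^{-c/h}+\eta(t)\big),\tag{2.1}$$
$$\|e^{-itP/h}\varphi-\mathcal W^*e^{-itA/h}\mathcal W\varphi\|^2\le\|(1-\Pi)\varphi\|^2+C\langle t\rangle\big(e^{-c/h}+\eta(t)\big).\tag{2.2}$$
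*Here $\eta(t)$ is the supremum of $\|e^{-isP/h}\varphi\|_{L^2(\mathbb R^n\setminus\Omega')}$ over $s$ between $0$ and $t$.*

**Remark 2.2.** If $\eta(t)$ and $(1-\Pi)\varphi$ are $O(h^\infty)$, then (2.2) gives the estimate of [MaSo2]. If $\Omega$ is contractible, then $L^2(\Omega;\mathcal E)\simeq L^2(\Omega)^{\oplus L}$. The operators $\mathcal W$ and $A$ are defined explicitly in (5.2).

We call a quantity *negligible* if it is $O(e^{-c/h})$ for some $c>0$. A bounded family $\varphi_0=\varphi_0(h)$ is *well prepared* if
$$\|\varphi_0\|_{L^2(\mathbb R^n\setminus\Omega')}+\|(1-\Pi)\varphi_0\|+\|\mathbf 1(P>E)\varphi_0\|$$
is negligible. The next result needs no hypothesis on the solution at later times.

**Theorem 2.3.** *If $\varphi_0$ is well prepared, then*
$$e^{-itP/h}\varphi_0=\mathcal W^*e^{-itA/h}\mathcal W\varphi_0+O(\langle t\rangle e^{-c/h})\tag{2.3}$$
*for some $c>0$, in each of the following cases.*

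*(i) For $|t|\le T_0(1+\operatorname{dist}(K,\mathbb R^n\setminus\Omega'))$, if $\Omega'\neq\mathbb R^n$ and $\varphi_0$ is negligible outside a fixed set $K\subset\Omega'$. The constant $T_0>0$ is independent of $\varphi_0$ and $K$.*

*(ii) For all $t\in\mathbb R$, if $A_{\rm ad}+C\mathbf 1_K\ge E_1>E$ for some fixed $C$, $E_1$ and some set $K$ at positive distance from $\mathbb R^n\setminus\Omega'$.*

*(iii) For $0\le t\le T$, if $L=1$, $\Omega'$ is bounded, and the Hamiltonian flow of $a_0=\omega(x,\xi;0)+\lambda_{L'+1}+W$ keeps the microsupport $MS(\mathcal W\varphi_0)$ over $\Omega'$ during $[0,T]$.*

The definition of $MS$ is recalled in Section 7. Well prepared states are plentiful:

**Proposition 2.4.** *(a) Fix $E_0$ and a set $K$ at positive distance from $\mathbb R^n\setminus\Omega'$. If $E$ is large enough, every normalized $\psi\in\operatorname{Ran}\mathbf 1(A_{\rm ad}\le E_0)$ lies within $\|\psi\|_{L^2(\Omega\setminus K)}+O(h)$ of a well prepared state.*

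*(b) In case (ii), let $E'<E$. For every normalized $\varphi\in\operatorname{Ran}\mathbf 1(P\le E')$, the vector $\mathbf 1_{\Omega'}\Pi_0\varphi$ lies within $O(h)$ of a well prepared state.*

## 3. The Formal Reduction

Decrease $r$ so that $\operatorname{dist}(\Omega',\mathbb R^n\setminus\Omega)>2r$. The estimates below are uniform over the charts whose centre $x_0$ is within distance $r$ of $\Omega'$.

Let $\Gamma$ be the circle with diameter $[\lambda_{L'+1}(x_0)-g/2,\ \lambda_{L'+L}(x_0)+g/2]$. By (A2)–(A4), its length is bounded. Moreover, $(\zeta-Q^U(x))^{-1}:\mathcal H\to\mathcal D$ is bounded and holomorphic for $(\zeta,x)$ in a complex neighbourhood of $\Gamma\times\{x_0\}$ of fixed size. By min-max, each $\lambda_k$ is Lipschitz. Hence the Riesz projection $\Pi^U(x)$ associated with $\Gamma$ equals $U\Pi_0U^{-1}$ for real $x$.

Choose an isometry $e_0:\mathbb C^L\to\operatorname{Ran}\Pi^U(x_0)$, and set
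$$e(x)=\Pi^U(x)e_0\,(e_0^*\Pi^U(x)e_0)^{-1/2}.$$
This is holomorphic with values in $\mathcal L(\mathbb C^L,\mathcal D)$, and $U^{-1}e$ is an orthonormal frame of $\mathcal E$. The same construction works near any point of $\Omega$. For $v$ in the dense subspace of (A4), the sections $\Pi_0v$ have smooth components in every such frame, and they span the fibres. So the transition matrices are smooth.

A *formal series* is an expression $b=\sum_\nu h^\nu b^{[\nu]}$, where $b^{[\nu]}$ is an $h$-independent differential operator of order at most $\nu$. Its truncation $b^{(N)}=\sum_{\nu\le N}h^\nu b^{[\nu]}$ does not depend on any chart or frame. In a chart, with its frame, we write
$$b=\sum_{k,\alpha}h^kb_{k,\alpha}(x)(hD_x)^\alpha ,$$
so that $b^{(N)}$ is the sum over $k+|\alpha|\le N$. The *symbol* of $b$ is $\sum h^kb_{k,\alpha}(x)\xi^\alpha$. We say that $b$ has *type $d$* if, in each chart,
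$$b_{k,\alpha}=0\ \text{ for }|\alpha|>2mk+d,\qquad \|b_{k,\alpha}(x)\|\le C_1^{d+k+1}k^k\tag{3.1}$$
on a complex polydisc of fixed radius about $x_0$. The constant $C_1$ is fixed once and for all, and $0^0=1$. Thus $P$ has type $m$, with coefficients in $\mathcal L(\mathcal D,\mathcal H)$.

**Proposition 3.1.** *On a uniform neighbourhood of $\Omega'$ there are formal series $\mathbf J$, from sections of $\mathcal E$ to $\mathcal D$-valued functions, and $\mathbf A=\mathbf A^*$, acting on sections of $\mathcal E$, such that*
$$\mathbf J^*\mathbf J=1,\qquad P\mathbf J=\mathbf J\mathbf A,\qquad \mathbf J^*P=\mathbf A\mathbf J^*.\tag{3.2}$$
*The series $\mathbf J^*$, $\mathbf A$ and $\mathbf J\mathbf A^l$ ($l\ge0$) have types $0$, $m$ and $ml$ respectively. The symbol of $\mathbf J-\iota$ is $O(h)$, and that of $\mathbf A-A_{\rm ad}$ is $O(h^2)$.*

*Proof –* **Local construction.** Let $p=\sum h^lp_l$ be the symbol of $UPU^{-1}$. Then $p_0=w+Q^U$, where $w=\omega(x,\xi;0)+W$ is scalar. We use the analytic symbols of Appendix A, near $(x_0,0)$.

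For $z$ near $w(x_0,0)+\Gamma$, the symbol $r_0=(z-p_0)^{-1}$ is analytic, and $(z-p)\sharp r_0-1$ has no term of order $h^0$. The same holds in the opposite order. By Lemma A.1, $z-p$ has an analytic inverse $r(z)=\sum h^kr_k$ with values in $\mathcal L(\mathcal H,\mathcal D)$. Put
$$\pi=\frac1{2\pi i}\oint_{w(x_0,0)+\Gamma}r(z)\,dz .$$
The resolvent identity gives $\pi\sharp\pi=\pi$ and $p\sharp\pi=\pi\sharp p$. Also $\pi_0=\Pi^U$.

We claim that $\pi_k$ is a polynomial in $\xi$ of degree at most $2mk$. We have
$$r_k=r_0\sum_{l+|\gamma|+k'=k,\ k'<k}\frac{\partial_\xi^\gamma p_l\ \partial_x^\gamma r_{k'}}{i^{|\gamma|}\gamma!}.$$
In the variable $\zeta=z-w(x,\xi)$, the function $r_0$ is independent of $\xi$, and $\partial_x$ becomes $\partial_x-(\partial_xw)\partial_\zeta$. Each summand therefore raises the degree in $\xi$ by at most $m+m|\gamma|\le2m(k-k')$. The claim follows by induction and integration over $\zeta\in\Gamma$.

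Omitting the sign $\sharp$, set $\mathbf B=\pi e(e^*\pi e)^{-1}$. Then $e^*\mathbf B=1$. The symbol $\pi-\mathbf Be^*\pi$ is idempotent and its leading term is zero, so it vanishes. Hence $p\mathbf B=\pi p\mathbf B=\mathbf B\,(e^*\pi p\mathbf B)$. Returning to the original representation, we have a local solution of Bloch's equations
$$\mathbf B^{[0]}=\iota,\qquad\iota^*\mathbf B=1,\qquad P\mathbf B=\mathbf B\,\iota^*P\mathbf B.\tag{3.3}$$
In any smooth frame, the coefficients of $\mathbf B$ belong to $\mathcal Y_{\rm loc}$, and those of $\iota^*P\mathbf B$ are smooth.

**Independence of the chart.** Suppose that two such solutions first differ at order $h^\nu$, by a differential operator $\Delta$. Then $\iota^*\Delta=0$. The operator $P^{[0]}$ is $Q(x)$ plus a scalar function, so $\iota^*P^{[0]}\Delta=0$. The terms of order $h^\nu$ in (3.3) now give
$$P^{[0]}\Delta=\Delta\,\iota^*P^{[0]}\iota .$$
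A coefficient $\Delta_\alpha(x)$ of highest order therefore satisfies $Q\Delta_\alpha=\Delta_\alpha\mathcal M$. So it maps the eigenvectors of $\mathcal M$ into $\operatorname{Ran}\Pi_0$. Since $\Pi_0\Delta_\alpha=0$, it vanishes, which is a contradiction. Thus $\mathbf B$ is globally defined.

**Normalization.** Set
$$\mathbf J=\mathbf B(\mathbf B^*\mathbf B)^{-1/2},\qquad\mathbf A=\mathbf J^*P\mathbf J .$$
Then $\mathbf J^*\mathbf J=1$, and (3.3) gives $P\mathbf J=\mathbf J\mathbf A'$ for some $\mathbf A'$. Multiplying by $\mathbf J^*$ shows that $\mathbf A'=\mathbf A$. Taking adjoints completes (3.2).

The degree bounds in (3.1) are stable under products, with $d$ additive, and under adjoints. The size bounds follow from Lemma A.1 and Cauchy's inequalities in $\xi$.

Finally, $e^*(\mathbf B-e)=0$. Hence the symbol of $\mathbf B^*\mathbf B$ is $1+O(h^2)$, and that of $\mathbf J$ is $e+hb_1+O(h^2)$ with $e^*b_1=0$. The term of order $h$ in the symbol of $\mathbf A-A_{\rm ad}$ is then $b_1^*p_0e+e^*p_0b_1=0$. ∎

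## 4. Estimates on States of Bounded Energy

Fix $\rho<r/20$, small enough that (3.1) holds on polydiscs of radius $5\rho$ and that (4.1) below holds. Put $M=\lfloor1/h\rfloor$ and
$$\Omega'_s=\{x:\operatorname{dist}(x,\Omega')<s\rho\}.$$
Choose a maximal $\rho$-separated family $(x_j)$ in $\Omega'_{11}$, with charts $U_j$ and frames $e_j$. The balls $B(x_j,\rho)$ cover $\Omega'_{11}$, and the balls $B(x_j,4\rho)$ have bounded overlap. Write $B_j=B(x_j,2\rho)$.

For a function $u$ put $u_j=U_ju$, and for a section of $\mathcal E$ put $u_j=e_j^*U_ju$. Define
$$|u|_{R,K}=\max_{|\alpha|\le K}R^{-|\alpha|}\Big(\sum_j\|(hD)^\alpha u_j\|^2_{L^2(B_j)}\Big)^{1/2}.$$
The values are measured in $\mathcal D$, $\mathcal H$ or $\mathbb C^L$, according to the source and target of the operator considered.

We use Ehrenpreis cutoffs (compare [Hö, Theorem 1.4.2]). Convolve the indicator function of $\Omega'_{s+1/2}$ with one mollifier of radius $\rho/8$ and with $M$ mollifiers of radius $\rho/(8M)$. This gives $0\le\theta_s\le1$, equal to $1$ on $\Omega'_s$ and supported in $\Omega'_{s+1}$. Its derivatives of each fixed order are bounded, and $|(hD)^\alpha\theta_s|\le C_*^{|\alpha|}$ for $|\alpha|\le M$. By Leibniz's rule,
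$$|\theta_su|_{R+C_*,K}\le|u|_{R,K}\qquad(K\le M).$$
In the same way we obtain cutoffs $\kappa_j$, supported in $B_j$ and equal to $1$ on $B(x_j,3\rho/2)$.

Suppose that $u$ is supported in $\Omega'_{11}$ and that enough of these norms are finite. Then mollifying and cutting off at infinity justifies integration by parts, and shows that $u$ belongs to the domain of $P$ or $A_{\rm ad}$. We use this without further comment.

**Lemma 4.1.** *For each $E$ there is $R_E$ such that $|\varphi|_{R_E,M}\le C\|\varphi\|$ for $\varphi\in\operatorname{Ran}\mathbf 1(P\le E)$, with values measured in $\mathcal D$. The same holds for $A_{\rm ad}$.*

*Proof –* Let $P_j=U_jPU_j^{-1}$. For $w$ supported in $B=B(x_j,4\rho)$,
$$\|w\|_{\mathcal Y}\le C(\|P_jw\|+\|w\|).\tag{4.1}$$
For the frozen operator $\omega(x_j,hD;0)+Q^{U_j}(x_j)$, this follows from the Fourier transform, the spectral theorem and (A4). The difference with $P_j-W$ has norm $O(\rho+h)$ from $\mathcal Y(B)$ to $L^2$, so it is absorbed for small $\rho$.

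Let $N_k$ be the supremum, over normalized $\varphi\in\operatorname{Ran}\mathbf 1(P\le E)$ and $|\alpha|\le k$, of
$$\Big(\sum_j\|(hD)^\alpha\varphi_j\|^2_{\mathcal Y(B_{j,k})}\Big)^{1/2},\qquad B_{j,k}=B(x_j,(3-kh)\rho).$$

To bound $N_0$, take $0\le\kappa\le1$ supported in $B$ and equal to $1$ on $B_{j,0}$. By (4.1) and (A4),
$$\|\kappa^m\varphi\|_{\mathcal Y}\le C\big(\|P\varphi\|_{L^2(B)}+\|\varphi\|_{L^2(B)}+\|[\boldsymbol\omega,\kappa^m]\varphi\|\big).$$
Put $b_k=\sum_{|\beta|=k}\|\kappa^k(hD)^\beta\varphi\|_{L^2(B)}$. Integration by parts gives $b_k^2\le Cb_{k-1}(b_k+b_{k+1})$, hence $b_k\le C(b_0+b_m)$. The commutator is therefore at most $Ch(\|\kappa^m\varphi\|_{\mathcal Y}+b_0)$, and is absorbed. Summing over $j$ gives $N_0\le C$.

Now let $1\le|\alpha|=k\le M$. Take $\kappa$ equal to $1$ on $B_{j,k}$ and supported in $B_{j,k-1}$, with $(hD)^\gamma\kappa=O(1)$ for $|\gamma|\le m$. Apply (4.1) to $\kappa(hD)^\alpha\varphi_j$; difference quotients supply the regularity needed for this. After summation over $j$, the terms
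$$\kappa(hD)^\alpha U_jP\varphi,\qquad[P_j,\kappa](hD)^\alpha\varphi_j,\qquad\kappa(hD)^\alpha\varphi_j$$
are bounded by $CN_{k-1}$. For the first one, note that $P\varphi$ lies in the same spectral subspace and has bounded norm. By Cauchy's inequalities and $\binom\alpha\gamma\gamma!\le k^{|\gamma|}$, the remaining term $\kappa[P_j,(hD)^\alpha]\varphi_j$ is bounded by $\sum_{l=1}^k(Chk)^lN_{k-l}$.

Thus $N_k\le\sum_{l=1}^kC^lN_{k-l}$, which gives $N_k\le(2C)^kN_0$.

For $A_{\rm ad}$, the domain lies in $H^m_{\rm loc}$ by elliptic regularity. The same proof applies in the frames $e_j$, with $\mathcal H=\mathbb C^L$ and $Q_0=1$. ∎

**Lemma 4.2.** *Let $R\ge1+2/\rho$. There are $C_R,\delta_R>0$ with the following property. Let $N\le\delta_R/h$, and let $b$ have type $d$ and symbol $O(h^{k_0})$, where $k_0\in\{0,1,2\}$. Then*
$$\sum_{k+|\alpha|\le N}(2h)^k(2R)^{|\alpha|}\sup\|b_{k,\alpha}\|\le C_R^{d+1}h^{k_0}.\tag{4.2}$$
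*If moreover $a$ has type $d'$ and $K+2N\le M$, then*
$$|b^{(N)}u|_{R,K}\le C_R^{d+1}h^{k_0}|u|_{R,K+N},\tag{4.3}$$
$$|(a^{(N)}b^{(N)}-(ab)^{(N)})u|_{R,K}\le C_R^{d+d'+2}\,2^{-N}|u|_{R,K+2N}.\tag{4.4}$$
*If $b$ has order at most $m$, then $K+N$ may be replaced by $K+m$ in (4.3).*

*Proof –* By (3.1), the sum in (4.2) is at most
$$2^nC_1^{d+1}(4R)^d\sum_{k_0\le k\le N}\big(2C_1(4R)^{2m}hk\big)^k .$$
Choose $\delta_R$ so that the inner parenthesis is at most $1/2$. This gives (4.2).

Multiplication by $b_{k,\alpha}$ has norm at most
$$\sum_\gamma(hK/\rho R)^{|\gamma|}\sup\|b_{k,\alpha}\|\le2^n\sup\|b_{k,\alpha}\|$$
for $|\cdot|_{R,K}$, by Leibniz's rule and Cauchy's inequalities. Hence
$$\sum_{\nu\le N}2^\nu|h^\nu b^{[\nu]}u|_{R,K}\le2^nC_R^{d+1}h^{k_0}|u|_{R,K+N}.$$
After enlarging $C_R$, this gives (4.3). It also gives (4.4), where the difference consists of the products $h^{\nu+\nu'}a^{[\nu]}b^{[\nu']}$ with $\nu,\nu'\le N$ and $\nu+\nu'>N$. ∎

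The next lemma bounds operators of very high order in weighted spaces.

**Lemma 4.3.** *Fix $R$, and let $N\le\delta/h$ with $\delta$ small. Let $f\in C^2$ satisfy $0\le f\le1/4$ and $\|f''\|\le1$. Let $v$ be a section supported in $\Omega'_{10}$, with $|v|_{R,M/2}=O(1)$. Then, for $b$ as in Lemma 4.2,*
$$\|e^{f/h}b^{(N)}v\|\le Ch^{k_0}\big(\|e^{f/h}v\|+e^{-1/(4h)}\big).$$
*The same bound, with $k_0=0$, holds for any differential operator of order at most $m$ whose coefficients are uniformly bounded in the frames.*

*Proof –* Apply Lemma B.1 to $\kappa_jv_j$, with $K=\lfloor M/2\rfloor$ and $\tau=e\sqrt n(R+C_*)$. For $|\alpha|\le K$ this gives
$$\Big(\sum_j\|e^{f/h}(hD)^\alpha v_j\|^2_{L^2(B(x_j,\rho))}\Big)^{1/2}\le C(\tau+2)^{|\alpha|}\big(\|e^{f/h}v\|+e^{1/(4h)-K}\big).$$
Now use (4.2) with $\tau+2$ in place of $R$. ∎

## 5. Construction of the Effective Hamiltonian

We may assume that $R_E\ge\max(E,1+2/\rho)$. Put $R=R_E+2C_*$.

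For a section $v$ supported in $\Omega'_{11}$, Lemma 4.2 gives $\|A_{\rm ad}^lv\|\le C_2^l|v|_{R,ml}$ whenever $ml\le M/4$. Here $C_2$ depends only on $R$ and the data. Let $G=G_0(A_{\rm ad})$, where $G_0\in C_0^\infty(\mathbb R;[0,1])$ equals $1$ on the spectrum below $eC_2$. The spectral theorem gives
$$\|(1-G)v\|\le Ce^{-c/h}|v|_{R,M/4}.\tag{5.1}$$
Let $\chi=\theta_{10}$. By Lemma 4.1, there is $R'\ge R$ such that $|\chi Gv|_{R',M}\le C\|v\|$ for all $v$.

Only now do we choose $\delta\le1/20$. We take it small enough for Lemmas 4.2 and 4.3 to apply with these constants, and for the proof of Theorem 2.3(iii). Set
$$N=\lfloor\delta/h\rfloor,\qquad J_N=\mathbf J^{(N)},\qquad A_N=\mathbf A^{(N)},$$
and define
$$\mathcal T=\iota+(J_N-\iota)\chi G,\qquad \mathcal W=(\mathcal T^*\mathcal T)^{-1/2}\mathcal T^*,\qquad A=A_{\rm ad}+G\chi(A_N-A_{\rm ad})\chi G.\tag{5.2}$$
By (4.3), $\mathcal T-\iota=O(h)$, and $A-A_{\rm ad}$ is symmetric and $O(h^2)$. This proves the first two assertions of Theorem 2.1.

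From now on, $\varepsilon=e^{-c/h}$, where $c>0$ may decrease from line to line. A function or section is called *regular* if it is supported in $\Omega'_{10}$ and its norm $|\cdot|_{R,M/2}$ is $O(1)$.

**Proposition 5.1.** *For a regular function $u$ and a regular section $v$,*
$$\mathcal Wu=J_N^*u+O(\varepsilon),\qquad\mathcal W^*v=J_Nv+O(\varepsilon),\qquad Av=A_Nv+O(\varepsilon).$$

*Proof –* Differential operators do not enlarge supports, and $3N\le M/4$. So (5.1) applies to every section obtained from $u$ or $v$ by at most three truncated series. In particular,
$$\mathcal T^*u=\iota^*u+G\chi(J_N^*-\iota^*)u=J_N^*u+O(\varepsilon).\tag{5.3}$$
Let $w=v-\chi Gv$. Then $\|w\|=O(\varepsilon)$ and $|w|_{R',2N}=O(1)$. Therefore
$$\|(J_N-\iota)w\|^2\le\|w\|\,\|(J_N^*-\iota^*)(J_N-\iota)w\|=O(\varepsilon).$$
It follows that $\mathcal Tv=J_Nv+O(\varepsilon)$. Apply (5.3) to $J_Nv$, and use (3.2) and (4.4). We obtain $\mathcal T^*\mathcal Tv=v+O(\varepsilon)$, and hence $(\mathcal T^*\mathcal T)^{-1/2}v=v+O(\varepsilon)$.

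This proves the formula for $\mathcal W^*$. The same argument with $v=J_N^*u$, combined with (5.3), proves the formula for $\mathcal W$.

Finally, $S=\chi(A_N-A_{\rm ad})\chi G$ is bounded, and $A-A_{\rm ad}=S^*G$. Using (5.1) twice,
$$S^*Gv=S^*v+O(\varepsilon)=G(A_N-A_{\rm ad})v+O(\varepsilon)=(A_N-A_{\rm ad})v+O(\varepsilon).\qquad∎$$

## 6. Proof of Theorem 2.1

Let $\mathcal F=\operatorname{Ran}\mathbf 1(P\le E)$. For $\varphi\in\mathcal F$ write $\varphi(t)=e^{-itP/h}\varphi$, and set
$$\theta=\theta_4,\qquad Z\varphi=\theta J_N^*\varphi,\qquad\Theta\varphi=[A_N,\theta]J_N^*\varphi .$$
Let $\|\varphi\|=O(1)$. By Lemmas 4.1 and 4.2, any vector obtained from $\varphi$ by at most two cutoffs and at most three truncated series is regular, provided that it is supported in $\Omega'_{10}$.

Proposition 5.1, (3.2) and (4.4) give
$$AZ\varphi-ZP\varphi=\Theta\varphi+O(\varepsilon).$$
Duhamel's formula then gives
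$$\|Z\varphi(t)-e^{-itA/h}Z\varphi\|\le C|t|\Big(\varepsilon+h^{-1}\sup_s\|\Theta\varphi(s)\|\Big),\tag{6.1}$$
where $s$ ranges between $0$ and $t$.

The coefficients of $[A_{\rm ad},\theta]$ are $O(h)$, and the symbol of $\mathbf A-A_{\rm ad}$ is $O(h^2)$. So Lemma 4.3 yields
$$\|e^{f/h}[A_N,\theta]v\|\le Ch\big(\|e^{f/h}v\|+\varepsilon\big)\tag{6.2}$$
whenever $v$ and $\theta v$ are regular.

Now put $v_1=J_N^*(\theta_9-\theta_1)\varphi$. By Proposition 5.1,
$$\|v_1\|\le\|\varphi\|_{L^2(\mathbb R^n\setminus\Omega')}+O(\varepsilon).$$
On $\Omega'_9\setminus\operatorname{supp}\theta_1$ we have $v_1=J_N^*\varphi$. Hence
$$\Theta\varphi=[A_N,\theta]v_1,\qquad Z\varphi=J_N^*\theta_1\varphi+\theta v_1 .$$
By (6.2) with $f=0$, and Proposition 5.1,
$$h^{-1}\|\Theta\varphi\|+\|Z\varphi-\mathcal W\varphi\|\le C\big(\|\varphi\|_{L^2(\mathbb R^n\setminus\Omega')}+\varepsilon\big).\tag{6.3}$$
Inserting this in (6.1) proves (2.1).

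For (2.2), put $\psi(t)=e^{-itA/h}\mathcal W\varphi$. Then
$$\|\varphi(t)-\mathcal W^*\psi(t)\|^2=\|(1-\Pi)\varphi\|^2-2\operatorname{Re}\langle\mathcal W\varphi(t)-\psi(t),\psi(t)\rangle ,$$
and we apply (2.1). ∎

## 7. Proofs of Theorem 2.3 and Proposition 2.4

For Theorem 2.3, we may replace $\varphi_0$ by $\varphi=\mathbf 1(P\le E)\varphi_0$. It is enough to control $\Theta\varphi(t)$:

**Lemma 7.1.** *Let $\varphi\in\mathcal F$ be well prepared. Suppose that $\Theta\varphi(t)$ is uniformly negligible on an interval containing $0$. Then (2.3) holds on that interval, and*
$$\varphi(t)=\mathcal W^*Z\varphi(t)+O(\langle t\rangle\varepsilon)=J_NZ\varphi(t)+O(\langle t\rangle\varepsilon).$$

*Proof –* Put $\tau=\langle t\rangle\varepsilon$; we may assume $\tau\le1$. By (6.1), (6.3) and Proposition 5.1,
$$\theta\mathcal W\theta_9\varphi(t)=Z\varphi(t)+O(\varepsilon)=e^{-itA/h}\mathcal W\varphi+O(\tau).$$
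The last vector has norm $\|\varphi\|+O(\tau)$. Hence each of the contractions $\theta_9$, $\mathcal W$, $\theta$ loses only $O(\tau)$ in norm.

For $0\le S\le1$ one has $\|(1-S)u\|^2\le\|u\|^2-\|Su\|^2$. Therefore
$$(1-\theta_9)\varphi(t),\qquad(1-\Pi)\theta_9\varphi(t),\qquad(1-\theta)\mathcal W\theta_9\varphi(t)$$
are $O(\sqrt\tau)$. So $\varphi(t)=\mathcal W^*Z\varphi(t)+O(\sqrt\tau)$, and $\sqrt\tau\le\langle t\rangle\sqrt\varepsilon$. Proposition 5.1 completes the proof. ∎

Let $d\in C_b^\infty$ satisfy $0\le d\le1$. Suppose that $d$ is supported in $\Omega'_6$ and equals $1$ on $\Omega'_5\setminus\Omega'_4$. For a small fixed $\mu>0$, put
$$f=\mu d,\qquad Y=e^{f/h}\theta_8J_N^* .$$
We claim that, for $\varphi\in\mathcal F$,
$$\|A_{\rm ad}Y\varphi-YP\varphi\|\le C_d\mu\|Y\varphi\|+C\|\varphi\|,\tag{7.1}$$
with $C_d$ independent of $\mu$.

Indeed, $e^{-f/h}[A_{\rm ad},e^{f/h}]$ has coefficients $O(\mu)$. By Lemma 4.3, we may replace $A_{\rm ad}Y\varphi$ by $e^{f/h}A_N\theta_8J_N^*\varphi$ at the stated cost. The term $[A_N,\theta_8]J_N^*\varphi$ is bounded, and is supported where $f=0$. Finally, $(A_NJ_N^*-J_N^*P)\varphi$ is $O(\varepsilon)$, and $e^{\mu/h}\varepsilon\le1$ for small $\mu$. This proves (7.1).

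Since $d=1$ on $\operatorname{supp}\nabla\theta$, estimate (6.2) also gives
$$\|\Theta\varphi\|\le Che^{-\mu/h}(\|Y\varphi\|+\|\varphi\|).\tag{7.2}$$

**Case (i).** Choose $d$ supported in $\Omega'_6\setminus\Omega'_3$. There $J_N^*\varphi=v_1$ is negligible, so $Y\varphi=O(1)$ for small $\mu$. By (7.1) and Gronwall's lemma,
$$\|Y\varphi(t)\|\le C_\mu e^{C_d\mu|t|/h}.$$
By (7.2), Lemma 7.1 applies for $|t|\le1/(2C_d)$.

This argument works with the same constants if $\theta_1,\theta_4,\theta_8,\theta_9$ and $d$ are built around any subset $K$ of $\Omega'$, with $\mathcal W$ and $A$ unchanged. By Lemma 7.1, at the end of the step the state is negligible outside the $5\rho$-neighbourhood of $K$, and satisfies the other two conditions of well preparedness. We iterate as long as this neighbourhood lies in $\Omega'$. This proves (i).

**Case (ii).** Choose $d=0$ on $K$ and $d=1$ on $\Omega'_5\setminus\Omega'$. Then $\mathbf 1_KY=O(1)$. Apply Lemma B.2 to $A_{\rm ad}+C\mathbf 1_K$ and $P|_{\mathcal F}$. By (7.1),
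$$(E_1-E)\|Y\|\le C_d\mu\|Y\|+C .$$
Thus $Y=O(1)$ on $\mathcal F$ for small $\mu$. By (7.2), $\Theta$ is negligible on all of $\mathcal F$, and Lemma 7.1 applies on $\mathbb R$.

**Case (iii).** A point $z_0=(x_0,\xi_0)$ lies outside $MS(v)$ if the scalar products of $v$, cut off near $x_0$, with the Gaussian coherent states centred near $z_0$ are uniformly negligible. This notion is local, and invariant under multiplication by nonvanishing analytic functions [Ma, Chapter 3].

It makes sense for sections, because the transition function $\gamma$ between two frames is analytic. To see this, compare the terms of order $m-1$ of $A_{\rm ad}$ in the two frames. We find that $\gamma^{-1}\nabla\gamma\cdot\nabla_\xi\omega_m$ is analytic, where $\omega_m$ is the part of $\omega$ of degree $m$. By ellipticity and Euler's identity, the vectors $\nabla_\xi\omega_m(x,\xi)$ span $\mathbb R^n$ as $\xi$ varies. Hence $\gamma^{-1}\nabla\gamma$ is analytic.

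Let $p_k$ be the projection onto the semiclassical Hermite functions of degree at most $k$. The Hermite coefficients of a function are the normalized Taylor coefficients of its Bargmann transform. By Cauchy's inequalities, $0\notin MS(w)$ if and only if $p_{\lfloor c/h\rfloor}w$ is negligible for some $c>0$. Creation and annihilation operators give (as in [HaJo])
$$\|p_kx^\beta(hD)^\alpha w\|\le(2h(k+l))^{l/2}\|p_{k+l}w\|,\qquad l=|\alpha|+|\beta|.\tag{7.3}$$

Put $v(t)=J_N^*\varphi(t)$. The derivative bounds show that $\kappa_jv_j(t)$ is negligible at frequencies $|\xi|\ge R_2-1$, for a fixed $R_2$.

*Claim.* There is $t_1>0$, independent of $\varphi$, with the following property. Let $z(t)=(x(t),\xi(t))$, $0\le t\le t_1$, be a trajectory of $a_0$ in $\Omega'_8\times\{|\xi|\le R_2+2\}$. If $z(0)\notin MS(v(0))$, then $z(t)\notin MS(v(t))$. The bounds are uniform on compact families of such trajectories.

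For small $t_1$, the curve $x(t)$ stays in a single ball $B(x_j,5\rho/4)$. Let $\dot S=\xi\cdot\dot x-a_0$, and put
$$w(t,x)=e^{-i(S(t)+\xi(t)\cdot x)/h}\,(\kappa_jv_j)(t,x(t)+x).$$
Let $a$ be the symbol of $A_N$. Then $ih\partial_tw=\mathcal Lw+q+O(\varepsilon)$, where $\mathcal L$ has symbol
$$a(z(t)+z)-a_0(z(t))-da_0(z(t))\cdot z .$$
The term $q$ comes from $[A_N,\kappa_j]$. It is $O(1)$ in $L^2$ and vanishes for $|x|<\rho/4$.

By (4.2), $a=a_0+O(h)$ on a fixed complex polydisc about $z(t)$. So the Taylor coefficients of degree $l$ of the symbol of $\mathcal L$ are $O(h)$ for $l\le1$, and at most $C^l$ for $l\ge2$.

Replace the coefficients of $\mathcal L$ by their Taylor polynomials in $x$ of degree less than $N$. The resulting error, and $q$ as well, is $(C|x|)^N$ times a function bounded in $L^2$. For $k\le N$,
$$\|p_k(C|x|)^N\|\le(4nC^2\delta)^{N/2},$$
which is negligible for small $\delta$. Put $y_k=\|p_kw\|$. For small $\delta$, (7.3) now gives
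$$\dot y_k\le C(k+1)\sum_{l=0}^{2N}8^{-l}y_{k+l}+O(\varepsilon),\qquad k\le N .$$
Set
$$F(t)=\sum_{k\le N}e^{-(1+C't)(k+1)}y_k(t),\qquad t\le1/C' .$$
Since $e^2<8$, a large $C'$ absorbs all the terms in $\dot F$ with $k+l\le N$. The other terms sum to $O(Ne^{-N})$, since $y_k=O(1)$. Hence $F(t)\le F(0)+O(\varepsilon)$. By the Hermite criterion, this proves the claim.

Let $\Sigma=MS(\mathcal W\varphi)$, which is compact. By Proposition 5.1, it coincides with $MS(v(0))$ over $\Omega'_9$. Choose an open set $\Omega''\Subset\Omega'$ that contains the projection of the flow of $\Sigma$ during $[0,T]$.

Decrease $t_1$ so that $t_1\le T$, and so that trajectories through $\overline{\Omega'_7}\times\{|\xi|\le R_2+1\}$ remain in the region of the claim during a time $t_1$ in both directions. By the claim and compactness, $v(t)$ is negligible in $L^2(\Omega'_7\setminus\Omega'')$, uniformly for $0\le t\le t_1$. Apply (6.2) with $f=0$ to $(\theta_6-\theta_1)v(t)$. It follows that $\Theta\varphi(t)$ is negligible, so Lemma 7.1 applies on $[0,t_1]$.

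Next apply Lemma 4.3, with a small weight that vanishes on $\Omega''$ and is a positive constant outside $\Omega'$. It shows that $J_NZ\varphi(t_1)$ is negligible outside $\Omega'$. Thus $\varphi(t_1)$ is well prepared. By the claim, $MS(\mathcal W\varphi(t_1))$ lies in the image of $\Sigma$ under the flow at time $t_1$. Finitely many such steps reach $T$. ∎

**Proof of Proposition 2.4.** (a) Let $v=\theta'\psi$, where $\theta'$ is an Ehrenpreis cutoff equal to $1$ on $K$ and supported in $\Omega'$. By Lemma 4.1, $|v|_{R_0,M}\le C$ with $R_0$ independent of $E$.

For $E\ge R_0$, the state $\varphi_0=\mathcal W^*v$ equals $J_Nv+O(\varepsilon)$. So only its energy needs checking. Put $u_l=(\mathbf J\mathbf A^l)^{(N)}v$. By Lemma 4.2, there is $C_3$ independent of $E$ such that
$$\|u_l\|\le C_3^{l+1},\qquad\|Pu_l-u_{l+1}\|\le C_3^{l+1}2^{-N}.$$
If $E\ge2C_3$, iteration gives
$$\|\mathbf 1(P>E)u_0\|\le E^{-l}C_3^{l+1}+2^{-N}.$$
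Let $l\to\infty$.

(b) Put $S=J_NZ$ on $\mathcal F$. In case (ii), $\Theta\varphi$ is regular and negligible. By Proposition 5.1, $J_N\Theta\varphi$ is negligible too. Hence $PS-SP=O(\varepsilon)$, by (3.2) and (4.4). Lemma B.2 then gives
$$\mathbf 1(P>E)\,S\,\mathbf 1(P\le E')=O(\varepsilon).$$
Also $S\varphi=\mathcal W^*Z\varphi+O(\varepsilon)$. Since $Y=O(1)$, Lemma 4.3 gives $e^{f/h}S\varphi=O(1)$, so $S\varphi$ is negligible outside $\Omega'$. Thus $S\varphi$ is well prepared. Finally, $S\varphi=\theta\Pi_0\varphi+O(h)$ by (4.3), and $\theta=1$ on $\Omega'$. ∎

## 8. Application to Polyatomic Molecules

Consider $q$ nuclei at $x_i\in\mathbb R^3$ and $p$ electrons at $y_k\in\mathbb R^3$. Take
$$\boldsymbol\omega=\sum_i\frac{(hD_{x_i}-\mathbf a_i(x)-h\mathbf a_i'(x))^2}{2b_i},\qquad W=\sum_{i<i'}\frac{\alpha_{ii'}}{|x_i-x_{i'}|},$$
$$Q(x)=\sum_k\frac{(D_{y_k}-\mathbf b_k(x,y))^2}{2m_k}+\sum_{k<k'}\frac{\beta_{kk'}}{|y_k-y_{k'}|}-\sum_{i,k}\frac{\gamma_{ik}}{|x_i-y_k|}+V(x,y),$$
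with positive constants. The real external fields $\mathbf a_i,\mathbf a_i',\mathbf b_k,V$ are assumed to extend to bounded holomorphic functions on a strip about the real domain. They vanish for a free molecule. Let $\mathcal C$ be the set of configurations in which two nuclei coincide.

**Theorem 8.1.** *Assume the gap condition (A3) on $\Omega$, and let $E<E_2<E_1$.*

*(a) If $\Omega$ is at positive distance from $\mathcal C$, then all the results of Section 2 apply.*

*(b) If $\Omega=\{\lambda_1+W<E_1\}$ and $\Omega'=\{\lambda_1+W<E_2\}$, then for all $t\in\mathbb R$*
$$\big\|(\mathcal We^{-itP/h}-e^{-itA/h}\mathcal W)\,\mathbf 1(P\le E)\big\|\le C\langle t\rangle e^{-c/h},$$
*and (2.2) holds with $\eta=0$.*

*(c) If $\Omega$ is a union of connected components of $\{\lambda_{L'+1}+W<E_1\}$ and $\Omega'=\Omega\cap\{\lambda_{L'+1}+W<E_2\}$, then (2.3) holds for all $t\in\mathbb R$ and all well prepared states.*

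In (c), the lower levels may allow dissociation at energy $E$. Lemma 7.1 then shows that the molecule nevertheless stays near the well $\Omega'$ for an exponentially long time.

*Proof –* (a) Assumptions (A1) and (A2) hold by Kato's theorem, with $m=2$ and $Q_0=1-\Delta_y$. For (A4) we use the transformation of [Hu, KMSW].

Let the mutual distances of the nuclei in $x^0$ be at least $\kappa>0$. Fix $\phi\in C_0^\infty(\{|s|<\kappa/2\};\mathbb R)$ with $\phi(0)=1$. Put
$$F(x,s)=s+\sum_i(x_i-x_i^0)\phi(s-x_i^0),\qquad\Phi_x(y)=(F(x,y_k))_k,$$
$$U(x)v=|\det d_y\Phi_x|^{1/2}\,v\circ\Phi_x .$$
For complex $x$ with $|x-x^0|<r$, we have
$$F(x,s)-F(x,s')=s-s'+O(r|s-s'|),\qquad F(x,x_i^0)=x_i .$$
If $r$ is small in terms of $\kappa$, then $|F(x,s)-F(x,s')|^{-1}$ therefore extends as $|s-s'|^{-1}$ times a bounded holomorphic function of $x$. By Hardy's inequality, the transformed Coulomb terms are bounded and holomorphic with values in $\mathcal L(H^2,L^2)$. The same is true of the transformed external fields, because $\operatorname{Im}\Phi_x=O(r)$.

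The operators $UD_yU^{-1}$ and $UD_xU^{-1}-D_x$ are differential operators of order one in $y$. Their coefficients are bounded and holomorphic in $x$, with values in $C_b^\infty(\mathbb R^{3p})$. This gives the required form of $UPU^{-1}$, and the boundedness of $U^{\pm1}$ on $\mathcal Y$. The subspace $C_0^\infty$ serves as the dense subspace. Since $U(x^0)=1$, the last estimate in (A4) is Kato's. All bounds depend on $x^0$ only through $\kappa$.

In (b) and (c), $\Omega$ is at positive distance from $\mathcal C$, because $Q\ge-C$ and $W\to+\infty$ there. The charts above show that each $\lambda_k+W$ is uniformly Lipschitz away from $\mathcal C$. So its sublevel sets at different heights are separated as required, and (a) applies. Fix $E_3\in(E,E_2)$.

(b) Let $K=\{\lambda_1+W<E_3\}$. Since $\boldsymbol\omega\ge0$, we have $H=P+C\mathbf 1_K\ge E_3$ for large $C$. We use an Agmon estimate. Put $f=\mu\min(1,\operatorname{dist}(x,K))$. Then
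$$\operatorname{Re}\langle He^{-f/h}u,e^{f/h}u\rangle\ge(E_3-C\mu^2)\|u\|^2 ,$$
so that $\|e^{f/h}e^{-sH}e^{-f/h}\|\le e^{-s(E_3-C\mu^2)}$. By Lemma B.2,
$$\mathbf 1(P\le E)=C\int_0^\infty e^{-sH}\,\mathbf 1_K\,e^{sP}\mathbf 1(P\le E)\,ds .$$
Hence $e^{f/h}\mathbf 1(P\le E)=O(1)$ for small $\mu$. So $\eta(t)$ is negligible, uniformly in $t$ and $\varphi$, and Theorem 2.1 gives the result.

(c) Since $\boldsymbol\omega\ge0$, we have $A_{\rm ad}\ge\lambda_{L'+1}+W$. So Theorem 2.3(ii) applies with $K=\Omega\cap\{\lambda_{L'+1}+W<E_3\}$. ∎

The operators $U(x)$ commute with permutations of the electrons. Spin and Fermi statistics can therefore be included.

## 9. Optimality

Consider a hydrogen atom in an electrostatic potential $\Phi$:
$$P=-h^2\Delta_x-\Delta_y-\frac2{|x-y|}+\Phi(x)-\Phi(y),\qquad\|\Phi\|_\infty\le\tfrac1{10}.$$
Here $\lambda_1\le-4/5$ and $\lambda_2\ge-9/20$. So (A3) holds on $\Omega=\mathbb R^3$, with $L=1$ and $L'=0$.

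**Theorem 9.1.** *Let $a(h)>0$ be $O(h^\infty)$. There are an $h$-independent $\Phi\in C_b^\infty(\mathbb R^3)$, a sequence $h_j\to0$, normalized states $\varphi_j$ and times $0<t_j\le C/a(h_j)$ such that, for $h=h_j$,*
$$\|\mathbf 1(P>-\tfrac18)\varphi_j\|\to0,\qquad\|\Pi_0\varphi_j\|\to1,\qquad\|\Pi_0e^{-it_jP/h_j}\varphi_j\|\to0 .$$
*If $a(h)=e^{-1/h}$, then $\Phi$ extends to a bounded holomorphic function on a strip.*

For any $\mathcal W=\iota^*+o(1)$ and any selfadjoint $A$, the left side of (2.1) along this sequence therefore tends to $1$. So the rate $e^{-c/h}$ cannot be replaced by $o(e^{-1/h})$ for this analytic potential, and the factor $\langle t\rangle$ cannot be dropped. Taking $a=\sqrt{\epsilon}$ shows also that no fixed rate $\epsilon(h)=O(h^\infty)$ is valid for all smooth fields.

*Proof –* **A periodic problem.** Put
$$\tau=\frac{h^2}{1+h^2},\qquad z=y-x,\qquad X=x+\tau z .$$
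Without $\Phi$, the operator is $-\tau\Delta_X+H$, where $H=-(1+h^2)\Delta_z-2/|z|$ has eigenvalues $e_k=-1/((1+h^2)k^2)$. Let $q=\sqrt3/(2h)$, so that $\tau q^2=e_2-e_1$.

Let $P_0$ be this operator acting on functions of $(X_1,z)$ that are $2\pi/q$-periodic in $X_1$, with normalized measure. Its spectrum is the union of the sets $l^2(e_2-e_1)+\sigma(H)$, $l\in\mathbb Z$. So $e_2$ is isolated, uniformly in $h$. Its eigenspace is $F_0\oplus F_1$, where
$$F_0=\ker(H-e_2),\qquad F_1=\operatorname{span}\{e^{\pm iqX_1}u_1(z)\},$$
and $u_1$ is the ground state of $H$.

The function $V=\cos qx_1-\cos qy_1$ changes $l$ by $\pm1$. So its compression $V_F$ to $F_0\oplus F_1$ is off-diagonal. For the $2p$ state $u_2$ oriented along the first axis,
$$\langle Vu_2,e^{iqX_1}u_1\rangle=\tfrac12\int\big(e^{-iq\tau z_1}-e^{iq(1-\tau)z_1}\big)u_1u_2\,dz .$$
The product $u_1u_2$ is a multiple of $z_1e^{-\beta|z|}$, with $\beta\to3/2$. Its Fourier transform at $(k,0,0)$ is a multiple of $k/(\beta^2+k^2)^3$. The first term above is therefore of exact order $h$, while the second is $O(h^5)$.

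Hence there are unit vectors $\Psi_i\in F_i$ and a number $\sigma\ge ch$ with $V_F\Psi_1=\sigma\Psi_0$ and $V_F\Psi_0=\sigma\Psi_1$. Let $\mathcal R$ be the reduced resolvent $(P_0-e_2)^{-1}$, write $a=a(h)$, and set
$$\Psi(t)=e^{-ite_2/h}(1-a\mathcal RV)\Big(\cos\frac{a\sigma t}h\,\Psi_1-i\sin\frac{a\sigma t}h\,\Psi_0\Big).$$
A direct computation gives
$$(ih\partial_t-P_0-aV)\Psi=O(a^2),\qquad(P_0-e_2)\Psi=O(a).$$
Up to $O(a)$, the vector $\Psi(t)$ passes from $F_1$ at time $0$ to $F_0$ at time $t_*=\pi h/(2a\sigma)\le C/a$.

**A fixed potential.** We define
$$\Phi(s)=\sum_ja_je^{-|s|^2/L_j^2}\cos(q_js_1),\qquad a_j=a(h_j),\quad q_j=q(h_j),$$
by induction. Choose $h_j\le2^{-j}$ so small that $\sum a_j\le1/10$ and $\sum_{i>j}a_i\le a_j^2$.

Given the terms of index less than $j$, take $h=h_j$ and
$$\varphi(t)=\ell^{-3/2}b(X/\ell)\Psi(t),\qquad b\in C_0^\infty(\mathbb R^3),\quad\|b\|=1 .$$
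The vectors $\Psi(t)$ range over a bounded subset of a two-dimensional space. As $\ell\to\infty$, norms on $\mathbb R^6$ tend to the corresponding periodic norms, and the terms containing derivatives of $b$ tend to $0$. The contribution of the earlier terms of $\Phi$ also tends to $0$, because they vanish at infinity.

Fix $\ell$ so that these contributions are $O(a_j^2)$. Then take $L_j\ge1$ so large that replacing the $j$-th Gaussian by $1$ costs $O(a_j^2)$. We obtain
$$(ih\partial_t-P)\varphi(t)=O(a_j^2),\qquad(P-e_2)\varphi(0)=O(a_j).$$
By Duhamel's formula, $e^{-it_*P/h}\varphi(0)=\varphi(t_*)+O(a_j/h_j)$.

At fixed $x$ we have $\nabla_y=\nabla_z+\tau\nabla_X$, and $\tau q=O(h)$. Hence, up to errors that tend to $0$, the vectors $\varphi(0)$ and $\varphi(t_*)$ are annihilated by $Q+1$ and $Q+1/4$ respectively. The bounds on $\lambda_1$ and $\lambda_2$ give the three limits, with $\varphi_j=\varphi(0)/\|\varphi(0)\|$ and $t_j=t_*$.

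Since $a=O(h^\infty)$, the series for $\Phi$ converges in $C_b^\infty$. If $a=e^{-1/h}$, then $\sum a_je^{q_j}<\infty$, so it converges uniformly on $|\operatorname{Im}s|<1$. ∎

**Remark 9.2.** We do not determine the best constant $c$ in Theorem 2.1. Nor do we prove a lower bound for any particular molecule without external field.

## Appendix A. Analytic Symbols

Let $b=\sum h^kb_k(x,\xi)$ be a formal symbol with values in bounded operators between Hilbert spaces. We call it *analytic* if the $b_k$ are holomorphic on a common polydisc about $(x_0,0)$, with $\|b_k\|\le C^{k+1}k^k$ there. Composition is given by
$$a\sharp b=\sum_\gamma\frac{(h/i)^{|\gamma|}}{\gamma!}\,\partial_\xi^\gamma a\,\partial_x^\gamma b .$$
The following is a form of the theorem of Boutet de Monvel and Krée [BoKr]. We prove it in order to record the dependence on $l$.

**Lemma A.1.** *A product of $l$ symbols, taken from a finite set of analytic symbols, satisfies $\|b_k\|\le C^{l+k}k^k$ on a polydisc independent of $l$. The adjoint of an analytic symbol is analytic. If $a$ is analytic with $a_0=0$, and $F$ is a convergent power series, then $F(a)$, computed with $\sharp$, is analytic.*

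*Proof –* Take $x_0=0$ and write $b=\sum b_{k,\alpha,\beta}h^kx^\beta\xi^\alpha$. Let the given symbols be analytic on the polydisc of radius $4s$. For $\kappa\le s^2$ and $K\ge1$, put
$$\|b\|_{K,\sigma}=\sum_{k+|\beta|\le K}\sum_\alpha\|b_{k,\alpha,\beta}\|(\kappa/K)^ks^{|\beta|}\sigma^{|\alpha|}.$$
By Cauchy's inequalities, $\|a\|_{K,2s}$ is bounded uniformly in $K$ for small $\kappa$. It is $O(\kappa)$ if $a_0=0$.

The total degree in $(h,x)$ is additive under $\sharp$. For $|\beta|\le K$,
$$\|\xi^\alpha\sharp x^\beta\|_{K,s}\le s^{|\beta|}(s+\kappa/s)^{|\alpha|}\le s^{|\beta|}(2s)^{|\alpha|}.$$
It follows that
$$\|a\sharp b\|_{K,s}\le\|a\|_{K,2s}\|b\|_{K,s},\qquad\|b^*\|_{K,s}\le\|b\|_{K,2s}.$$
So an $l$-fold product has norm at most $C^l$, and $F(a)$ has bounded norm for small $\kappa$.

Conversely, suppose that $\|b\|_{K,s}\le C_0$ for all $K$. Taking $K=\max(1,k+|\beta|)$ gives
$$\|b_{k,\alpha,\beta}\|\le C_0\kappa^{-k}k^ke^{|\beta|}s^{-|\alpha|-|\beta|}.$$
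This proves the required bounds on the polydisc of radius $s/(2e)$. ∎

## Appendix B. Two Auxiliary Lemmas

**Lemma B.1.** *Let $K\le1/h$, and let $w\in H^K(\mathbb R^n;\mathbb C^L)$ have compact support. Let $f\in C^2$ be real, with $\|f''\|\le1$. Put*
$$a_k^2=\sum_{i_1,\dots,i_k}\|e^{f/h}hD_{i_1}\cdots hD_{i_k}w\|^2 .$$
*Then $a_k\le(\tau+2)^ka_0+\tau^{k-K}a_K$ for all $\tau>0$ and $0\le k\le K$.*

*Proof –* Let $T_i=e^{f/h}hD_ie^{-f/h}$. Then $[T_j,T_i^*]=-2h\,\partial_i\partial_jf$. The Bochner–Hörmander computation gives
$$\Big\|\sum_iT_i^*g_i\Big\|^2=\sum_{i,j}\big(\langle T_jg_i,T_ig_j\rangle+\langle[T_j,T_i^*]g_i,g_j\rangle\big)\le\sum_{i,j}\|T_jg_i\|^2+2h\sum_i\|g_i\|^2 .$$
One integration by parts then yields
$$a_k^4\le a_{k-1}^2(a_{k+1}^2+2ha_k^2).$$
If $w\ne0$, the ratios $q_k=a_k/a_{k-1}$ thus satisfy $q_k^2\le q_{k+1}^2+2h$.

If $q_i\le\tau+2$ for all $i\le k$, then $a_k\le(\tau+2)^ka_0$. Otherwise $q_l\ge\tau$ for all $k<l\le K$, and then $a_k\le\tau^{k-K}a_K$. ∎

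The last lemma is the standard bound for Sylvester's equation.

**Lemma B.2.** *Let $H\ge E_1$ and $H'\le E<E_1$ be selfadjoint, with $H'$ bounded. If $Y$ and $HY$ are bounded, then*
$$Y=\int_0^\infty e^{-sH}(HY-YH')e^{sH'}\,ds,\qquad\|Y\|\le\frac{\|HY-YH'\|}{E_1-E}.$$

*Proof –* Integrate the derivative of $e^{-sH}Ye^{sH'}$. ∎
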